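\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem*{introA}{Theorem \ref{thm:complex}}
\newtheorem*{introB}{Theorem \ref{thm:functor}}
\newtheorem*{introC}{Theorem \ref{thm:det}}
\newtheorem*{introD}{Theorem \ref{thm:exotic}}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}

\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\sw}{\operatorname{sw}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\br}[1]{[\![#1]\!]}

\begin{document}

\title{Unoriented Khovanov Homology as a Functor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The unoriented Khovanov homology of a virtual link has been defined up to isomorphism, and with the help of an auxiliary orientation. In this paper we construct its chain complex from an unoriented diagram with no choices, answering a question of Baldridge, Kauffman and McCarty. We then show that the complex is functorial, with no sign ambiguity, for all virtual cobordisms that carry an orientation of their real homology. The cobordisms may be nonorientable, and in that case the result is new for classical links too. As an application, we find smooth surfaces in the four-ball on which a crosscap slide extends to an ambient homeomorphism but to no ambient diffeomorphism, relative to the boundary. This answers a question of Conway, Orson and Powell in the negative.
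\end{abstract}

\maketitle

\section{Introduction}

A surface between two oriented classical links induces a map on Khovanov homology. This map was first shown to be an isotopy invariant up to sign \cite{Jac,BN}, and the sign was later fixed in several ways \cite{CMW,Cap,Bla,Sano}. In this paper we construct maps without sign ambiguity for unoriented virtual links and for all cobordisms between them, orientable or not.

Our starting point is the main theorem of Baldridge, Kauffman and McCarty \cite{BKM}. If a virtual diagram has $s_\pm$ positive and negative self-crossings and $m$ mixed crossings, they shift its bracket complex by $[-s_--\frac12m]\{s_+-2s_--\frac12m\}$ and prove that the isomorphism class of the homology is an invariant of the unoriented link. The bracket complex is due to Manturov \cite{Man} and Dye, Kaestner and Kauffman \cite{DKK}. It is built from an orientation, a cut system, base points and orderings. Question~1 of \cite{BKM} asks whether the orientation can be avoided. All of these choices can be avoided.

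\begin{introA}
An unoriented virtual diagram $D$ determines, with no choices, a bigraded complex $C(D)$ of free $\BZ[H]$-modules. Setting $H=0$ and $H=2$ gives complexes isomorphic to the unoriented Khovanov and Lee complexes of \cite{BKM}.
\end{introA}

Once the complex is canonical, one can ask for canonical maps. A \emph{virtual cobordism} is a surface $F$ in a thickened oriented $3$-manifold, and we write $e(F)$ for its normal Euler number (see Section~\ref{sec:functor}). A \emph{homology orientation} of $F$ is an orientation $\mu$ of the vector space $H_*(F,\partial_0F;\BR)$, where $\partial_0F$ is the incoming boundary. Every cobordism has exactly two. Our main result is the following.

\begin{introB}
A virtual cobordism $F$ from $D_0$ to $D_1$ with a homology orientation $\mu$ induces a map $C(F,\mu)\colon C(D_0)\to C(D_1)$ of bidegree $(-\frac12e(F),\chi(F)-\frac32e(F))$. Its homotopy class, including its sign, is an isotopy invariant of $(F,\mu)$. These maps respect composition, and $C(F,-\mu)=-C(F,\mu)$.
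\end{introB}

The closest earlier result is that of Lipshitz and Sarkar \cite{LS}. They prove functoriality up to sign for nonorientable cobordisms of classical links, and they observe that the sign ambiguity is essential. Theorem~\ref{thm:functor} identifies that ambiguity as the choice of $\mu$. Nahm \cite{Nahm} has refined the nonorientable maps in another direction, over $\BZ/2$. For virtual links, maps associated to movies are used in \cite{DKK} to bound the slice genus. Tubbenhauer \cite{Tub} gave a construction of the homology by cobordisms, which Nikonov \cite{Nik} showed to agree with Manturov's. Queffelec and Wedrich \cite{QW} treat oriented cobordisms over a fixed surface. We know of no earlier proof that the integral maps are isotopy invariants of general virtual cobordisms, even up to sign.

The sign carries information about the symmetries of a surface, which a theory defined up to sign cannot see.

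\begin{introC}
Let $F\subset B^4$ be a smooth properly embedded surface such that $2C(F,\mu)$ is not null-homotopic. Every diffeomorphism of $(B^4,F)$ that is the identity on $S^3$ acts on $H_*(F,\partial F;\BR)$ with determinant $+1$.
\end{introC}

Hirose \cite{Hir} showed that a diffeomorphism of a standard nonorientable surface in $S^4$ extends smoothly exactly when it preserves the Guillou--Marin form. Conway, Orson and Powell \cite[Theorem~E]{COP} proved a topological version for certain surfaces in $B^4$. In the remark following that theorem they ask whether the smooth analogues hold. In general they do not.

\begin{introD}
For every $r\ge1$ there is a smooth surface $F_r\subset B^4$ of nonorientable genus $12r$, bounded by a knot of determinant one and with $\pi_1(B^4\setminus F_r)=\BZ/2$, such that every crosscap slide of $F_r$ extends to a homeomorphism of $B^4$ fixing $S^3$, but to no diffeomorphism of $B^4$ fixing $S^3$.
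\end{introD}

For other recent restrictions on extendable mapping classes, obtained from rim surgery, see \cite{BS,Niu}.

\begin{rem}
Several ingredients are borrowed. Wedge products of state circles and the conjugation $x\mapsto-x$ are Manturov's \cite{Man}. Bases indexed by orientations come from Lee and Rasmussen \cite{Lee,Ras}, and Blanchet and Sano \cite{Bla,Sano} use them to fix signs. Determinant lines fix signs in gauge theory \cite{KM} and twist two-dimensional field theories in \cite{Cos}. Our parity conventions were suggested by the unoriented matrix factorizations of Ballinger \cite{Bal}. The proof of Theorem~\ref{thm:functor} uses Bar-Natan's results on classical tangles \cite{BN} and the movie move theorem \cite{CS,CRS}.
\end{rem}

\section{A Twisted TQFT for Unoriented Surfaces}\label{sec:tqft}

In this section a cobordism $F\colon S_0\to S_1$ is an abstract compact surface between closed $1$-manifolds. We first assign a sign to each orientation of $F$, and then add up over all orientations.

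\subsection{Homology Orientations}

A \emph{homology orientation} of $F$ is an orientation $\mu$ of $\bigoplus_iH_i(F,S_0;\BR)$. An orientation of the zero space is a sign.

Choose a Morse function on $F$ with distinct critical values, and orient the cores of its handles. The core of a $0$-handle is a positive point. The core of a $1$-handle is oriented by ordering its feet, $\gamma=(p,q)$, with $\partial\gamma=p-q$. The cores, listed from last to first, orient the real Morse complex $V$. Let $b_1,\dots,b_l$ lift a basis of $V/\ker\partial$. We call a basis of the homology, represented by cycles $z_1,\dots,z_r$, positive if
\[
(z_1,\dots,z_r,\ b_1,\partial b_1,\ \dots,\ b_l,\partial b_l)
\]
is a positive basis of $V$. Changing the $b_i$ multiplies the determinant by a square, and handle slides are unipotent, so this defines a homology orientation $\mu$. The definition gives three rules.
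\begin{itemize}
\item[(H1)] Reversing a core reverses $\mu$.
\item[(H2)] Exchanging two consecutive handles with disjoint attaching regions reverses $\mu$.
\item[(H3)] Cancelling two consecutive handles with incidence number $+1$ preserves $\mu$.
\end{itemize}
By Cerf theory \cite{Cerf}, any two such decompositions of $F$ are related by isotopy and these moves. Hence concatenation of decompositions gives a well-defined associative product $\mu'\mu$ on composites $F'F$.

\subsection{Signs for Oriented Surfaces}

Let $S$ be a closed $1$-manifold and let $Y$ be a finite set of extra \emph{letters}, which will later be crossings. Put
\[
L(S;Y)=\Lambda^{\mathrm{top}}\,\BZ^{\pi_0(S)\sqcup Y}.
\]
We omit $Y$ when it plays no role, and we write $[p]$ for the circle through a point $p$.

An orientation $\omega$ of $F$ induces orientations $\omega_0,\omega_1$ of its ends, with $\partial F=S_1\sqcup-S_0$. An oriented $1$-handle with feet $p,q$ acts as a \emph{switch}: cut at $p$ and $q$, and join the incoming end at each point to the outgoing end at the other. We call the two new junctions $p$ and $q$ again, naming each after its incoming end. To an oriented handle we assign the following isomorphism $\tau$ of the lines $L$:
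\begin{equation}\label{eq:tau}
\begin{aligned}
&\text{birth of }k: && w\mapsto k\wedge w,\\
&\text{merge }\tau_{pq}: && [p]\wedge[q]\wedge w\mapsto[p]\wedge w,\\
&\text{split }\tau_{pq}: && [p]\wedge w\mapsto[p]\wedge[q]\wedge w,\\
&\text{death of }k: && k\wedge w\mapsto\pm w.
\end{aligned}
\end{equation}
The last sign is $+$ exactly when the core is oriented by $\omega$. The map $\tau_{pq}$ does not change when one foot slides along $S$ without passing the other, and
\begin{equation}\label{eq:involution}
\tau_{qp}=-\tau_{pq},\qquad \tau_{pq}\tau_{pq}=\id.
\end{equation}

\begin{lem}\label{lem:signs}
The maps of two handles with disjoint attaching regions anticommute. Each anticommutes with inserting or deleting a letter of $Y$ at the front of the wedge. A cancelling pair with incidence number $+1$ gives the identity.
\end{lem}

\begin{proof}
Each of these operations replaces a word at the front of the wedge by a word whose length differs by one. Two such operations on disjoint sets of letters anticommute. This leaves two switches $\tau_{pq}$ and $\tau_{p'q'}$ that share a circle.

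By \eqref{eq:involution} we may test their square starting from any of its four corners. Start from a corner with the most circles, so that both switches are merges. We may also reorder the feet. If $p\in a$, $q,p'\in b$ and $q'\in c$ for three circles $a,b,c$, the two composites are
\[
a\wedge b\wedge c\mapsto(ab)\wedge c\mapsto(abc),\qquad
a\wedge b\wedge c\mapsto(bc)\wedge a\mapsto-(abc).
\]
If $p,p'\in a$ and $q,q'\in b$, they send $a\wedge b$ to $[p']\wedge[q']$ and to $[p]\wedge[q]$. After both switches, the arc leaving the junction $p$ runs along $b$ into the junction $q'$. So $[p]=[q']$ and $[q]=[p']$, and the two results are opposite.

A birth of $k$ followed by a merge has incidence number $+1$ when $p\in k$, and then the composite is the identity. Now split off a circle $k$ and cap it. The cap, oriented by $\omega$, has boundary $-k$, and the junction $p$ runs against the core $\gamma$. If $p\in k$, incidence number $+1$ therefore means that the cap is oriented by $\omega$, and \eqref{eq:tau} gives the identity. The case $q\in k$ follows by reversing both cores.
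\end{proof}

Comparing Lemma~\ref{lem:signs} with (H1)--(H3), we obtain isomorphisms
\[
\tau(F,\omega,\mu)\colon L(S_0)\to L(S_1)
\]
that respect composition and change sign with $\mu$. Put
\[
\kappa(F)=\tfrac12\bigl(|\pi_0S_1|-|\pi_0S_0|-\chi(F)\bigr).
\]
This number is additive. It is $0$ for a birth or merge, $1$ for a split, and $-1$ for a death. Reversing $\omega$ exchanges the two junctions of a switch, so
\begin{equation}\label{eq:reverse}
\tau(F,-\omega,\mu)=(-1)^{\kappa(F)}\tau(F,\omega,\mu).
\end{equation}

\subsection{Summing over Orientations}

Let $R=\BZ[H]$. Consider the algebra of $R[H^{-1}]$-valued functions on the set of orientations of $S$, with its basis of indicator functions $\delta_o$. For a circle put $X_o=H\delta_o$, so that
\[
X_o+X_{-o}=H,\qquad X_oX_{-o}=0.
\]
The two elements $X_{\pm o}$ generate an $R$-algebra, which is free with basis $1,X_o$ for either $o$. Let $A(S)$ be the tensor product of these algebras over the circles of $S$. We grade each factor by $\deg1=1$ and $\deg X_o=-1$, and multiplication by $H$ has degree $-2$.

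\begin{defn}
Put $Z(S;Y)=A(S)\otimes L(S;Y)$, and define
\begin{equation}\label{eq:Z}
Z(F,\mu)(\delta_o\otimes w)=\sum_{\omega\,:\,\omega_0=o}H^{\kappa(F)}\,\delta_{\omega_1}\otimes\tau(F,\omega,\mu)w,
\end{equation}
where $\omega$ runs over orientations of $F$. We write $\beta$ for the map of a birth, and $\sigma_\gamma$ or $\sigma_{pq}$ for the map of a saddle with core $\gamma=(p,q)$.
\end{defn}

Let $\mathcal B$ be the usual oriented TQFT of the Frobenius algebra $R[X]/(X^2-HX)$, with $\Delta(1)=X\otimes1+1\otimes X-H\,1\otimes1$, $\epsilon(1)=0$ and $\epsilon(X)=1$.

\begin{prop}\label{prop:tqft}
The maps $Z(F,\mu)$ send $Z(S_0)$ to $Z(S_1)$, respect composition, and change sign with $\mu$. They vanish if $F$ is nonorientable, and they are nonzero if $F$ is orientable without closed components. For any orientation $\omega$ of $F$,
\begin{equation}\label{eq:factor}
Z(F,\mu)=\mathcal B(F)\otimes\tau(F,\omega,\mu),
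\end{equation}
where $X$ on each boundary circle is read in the orientation induced by $\omega$.
\end{prop}

\begin{proof}
An orientation of $F'F$ is a pair of orientations that agree on the middle level, so \eqref{eq:Z} respects composition. The sum is empty if $F$ is nonorientable. If $F$ has no closed components, then $\omega$ is determined by $(\omega_0,\omega_1)$ and no terms cancel.

It is enough to check \eqref{eq:factor} on handles, and it implies the first assertion. A birth gives the constant function $1$, and a merge gives the product of functions. By \eqref{eq:reverse}, a split multiplies by the function that is $H$ when both new circles agree with $\omega$, is $-H$ when both disagree, and is $0$ otherwise. This function is $\Delta(1)$. A death sends $f$ to $(f(o)-f(-o))/H$, which is $\epsilon(f)$.
\end{proof}

\begin{rem}
Homology orientations cannot be chosen once and for all in a way that respects composition. Gluing on the mapping cylinder of a reflection of the circle preserves $\mu$ for a birth and reverses it for a death. So Theorem~\ref{thm:functor} is consistent with the observation of \cite{LS}.
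\end{rem}

\section{The Complex of an Unoriented Diagram}\label{sec:complex}

Let $D$ be an unoriented virtual diagram and let $Y$ be its set of classical crossings. A \emph{state} is a subset $u\subset Y$. The closed $1$-manifold $D_u$ has the $B$-smoothing at the crossings in $u$ and the $A$-smoothing at the others. Virtual crossings are ignored.

At a crossing $c$, a band joins the two arcs of the $A$-smoothing and converts it to the $B$-smoothing. Let $\Gamma_c\cong\BZ$ be generated by the two orientations of its core, subject to the relation that their sum is zero. Thus a generator $\gamma$ of $\Gamma_c$ is an ordering of the two $A$-arcs.

\begin{defn}\label{def:complex}
Put
\[
C(D)=\bigoplus_{u\subset Y}Z(D_u;Y)\otimes\bigotimes_{c\in u}\Gamma_c,\qquad d=\sum_{c\in Y}d_c.
\]
The factors $\Gamma_c$ commute with one another without signs. The map $d_c$ is zero on states containing $c$. On the other states it is
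\[
d_c(v\otimes g)=\sigma_\gamma(v)\otimes\gamma\otimes g,
\]
where $\gamma$ is either generator of $\Gamma_c$. With $n=|Y|$ and the \emph{self-writhe} $\sw=s_+-s_-$, the element $v\otimes g$ has bidegree
\begin{equation}\label{eq:degree}
\Bigl(|u|+\tfrac12(\sw-n),\ \ \deg v+|u|+\tfrac12(3\sw-n)\Bigr).
\end{equation}
\end{defn}

\begin{thm}\label{thm:complex}
An unoriented virtual diagram $D$ determines, with no choices, a bigraded complex $C(D)$ of free $\BZ[H]$-modules. Setting $H=0$ and $H=2$ gives complexes isomorphic to the unoriented Khovanov and Lee complexes of \cite{BKM}.
\end{thm}

\begin{proof}
The map $d_c$ does not depend on $\gamma$, because $\sigma_{-\gamma}=-\sigma_\gamma$. The two paths around a face of the cube are the same surface, with opposite homology orientations by (H2). Hence $d^2=0$. Since $n=s_++s_-+m$, the shifts in \eqref{eq:degree} are those of \cite{BKM}.

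In \cite[Section~5]{BKM}, each crossing receives a source--sink orientation and an ordering of the two arcs of each smoothing, by a rule that depends only on the oriented crossing. A state circle then has a local orientation $o$, which reverses at cut points, and the variable $x$ changes sign there. Identify $x$ with $X_o$ when $H=0$ and with $X_o-1$ when $H=2$. Both change sign with $o$, and they give Khovanov's and Lee's Frobenius algebras. The global order of the circles, followed by a fixed order of $Y$, gives a generator of $L(D_u;Y)$. The order of the $A$-arcs gives a generator of $\Gamma_c$.

In these bases, \eqref{eq:tau} and Proposition~\ref{prop:tqft} show that the merge maps of the two complexes agree and that both single cycle maps vanish. The split maps at $c$ differ by a sign $\eta$, which records whether the first $B$-arc contains the junction $p$. So $\eta$ depends only on whether $c$ is positive or negative. The two-crossing diagram of the two-component unlink has one crossing of each kind. Both paths around its face are a split followed by a merge, and both are nonzero. This face anticommutes in both complexes, so the two values of $\eta$ are equal. If they are $-1$, multiply the summand of each state $u$ by $(-1)^{\lfloor(|u|+|\pi_0D_u|)/2\rfloor}$. This negates the splits and preserves the merges.
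\end{proof}

\begin{ex}
The troublesome face of the two-crossing virtual unknot has two single cycle maps along one side, and a split and a merge along the other. Its surface is a twice-punctured Klein bottle. Both composites vanish because the sum \eqref{eq:Z} is empty.
\end{ex}

From now on our maps carry a parity $|f|\in\BZ/2$. We call $f$ a \emph{chain map} if $df=(-1)^{|f|}fd$, and \emph{null-homotopic} if $f=dh+(-1)^{|f|}hd$. Chain maps of either parity induce maps on homology with coefficients in any $R$-module. A handle attached to $D$ away from its crossings acts on every state by $Z$. By Lemma~\ref{lem:signs} it gives an odd chain map.

\section{Lee Homology and Virtual Crossings}\label{sec:lee}

In this section we invert $H$. Then $C(D)$ has a basis, up to sign, indexed by a state together with an orientation of its circles. Such an orientation orients every edge of $D$, and at each crossing it does one of two things. It may \emph{pass through}, orienting both strands. Then the crossing has a sign, and only the oriented smoothing is compatible with the orientation. This smoothing is $A$ at a positive crossing and $B$ at a negative one. Otherwise it is \emph{source--sink}, and both smoothings are compatible.

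We define a map $P_c$ from $C(D)$ to the complex of the diagram in which $c$ is made virtual. It is zero on basis elements that are source--sink at $c$. On the others, let $p$ lie on the arc of the smoothing that contains the incoming end of the overstrand, and let $q$ lie on the other arc. The switch at $(p,q)$ reconnects the two strands. Let $\iota_c$ delete the letter $c$ from the front of the wedge. At a negative crossing, let $\gamma_c^{\mathrm{in}}\in\Gamma_c$ put first the $A$-arc that contains both incoming ends. Define
\begin{equation}\label{eq:P}
\begin{aligned}
P_c(v)&=H^{-1}\sigma_{pq}\,\iota_c\,v &&\text{if $c$ is positive},\\
P_c(v\otimes\gamma_c^{\mathrm{in}})&=\sigma_{pq}\,\iota_c\,v &&\text{if $c$ is negative}.
\end{aligned}
\end{equation}
Each $P_c$ is a product of two odd operations. So the $P_c$ commute with one another and with handles attached elsewhere. Let $|D|$ be the abstract $1$-manifold underlying the link, and put
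\[
P=\prod_cP_c\colon C(D)[H^{-1}]\to Z(|D|)[H^{-1}].
\]
A \emph{Lee generator} is a basis element that passes through every crossing. Up to sign there is one for each orientation of the link.

\begin{prop}\label{prop:lee}
The Lee generators are cycles, and they form a basis of the homology of $C(D)[H^{-1}]$. The map $P$ induces an isomorphism from this homology to $Z(|D|)[H^{-1}]$.
\end{prop}

\begin{proof}
This is the standard argument (cf.\ \cite{BNM,DKK}). The differential preserves the orientations of the edges, so the complex splits according to them. A summand that is source--sink at some $c$ is the cone of the isomorphism $d_c$. It is acyclic, and $P$ kills it. Every other summand is spanned by one Lee generator, which $P$ sends to a unit multiple of $\delta_o\otimes w$ for the corresponding orientation $o$ and a generator $w$ of $L(|D|)$.
\end{proof}

\section{Reidemeister Maps}\label{sec:reid}

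We now carry Bar-Natan's maps over to $C(D)$ and use $P$ to fix their signs. The isomorphism $P$ cannot detect the sign of a nonorientable cobordism, since $Z$ vanishes on it. For this reason all signs must be fixed locally, independently of the rest of the diagram.

\subsection{Classical Tangles}

For a classical tangle diagram $T$ in a disc, let $\br T$ be Bar-Natan's complex of smoothings and cobordisms, modulo his sphere, torus and four-tube relations. We use the following facts from \cite[Sections~4.3 and~8]{BN}.
\begin{itemize}
\item[(B1)] The two sides of a Reidemeister move are related by a homotopy equivalence of degree zero, which is unique up to sign and homotopy. We recall the form of these equivalences in the proof of Proposition~\ref{prop:normal}.
\item[(B2)] For each of the fifteen Carter--Saito movie moves, the two sides induce maps of tangle complexes that are homotopic up to sign.
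\end{itemize}

An \emph{exterior} $E$ is a virtual tangle diagram outside the disc with the same endpoints as $T$. For a cobordism $G\colon U\to U'$ of crossingless tangles put $\nu(G)=-\chi(G,U)$. By excision, an orientation of $H_*(G,U;\BR)$ is a homology orientation of the union of $G$ with any product. So it determines a map $C(U\cup E)\to C(U'\cup E)$ for every $E$.

A \emph{local operator} from $T$ to $T'$ is a linear combination of terms of the following form. Project to a state $u$ of $T$, and delete the letters and the factors $\Gamma_c$ belonging to $T$. Apply a homology oriented cobordism $G\colon T_u\to T'_{u'}$. Then insert the letters and factors belonging to $T'$. Letters are deleted and inserted at the front. The parity of this term is $\nu(G)+n(T)+n(T')$.

A local operator gives a map $C(T\cup E)\to C(T'\cup E)$ for every $E$. By Lemma~\ref{lem:signs}, local operators in disjoint discs satisfy
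\begin{equation}\label{eq:far}
fg=(-1)^{|f||g|}gf.
\end{equation}
They also commute with $P_c$ for $c$ outside their disc.

A map $\br T\to\br{T'}$ is \emph{homogeneous} if $\nu(G)$ and $|u'|-|u|$ are the same for all of its terms. This means that it is homogeneous in both gradings.

\begin{prop}\label{prop:transfer}
A homogeneous chain map $f\colon\br T\to\br{T'}$ determines, up to an overall sign, a local operator $f^\sharp$ that is a chain map for every $E$. The following hold, with signs independent of $E$.
\begin{enumerate}
\item $\id^\sharp=\pm\id$ and $(gf)^\sharp=\pm g^\sharp f^\sharp$. If $f\simeq g$, then $f^\sharp\simeq\pm g^\sharp$.
\item Extending $f$ by the identity to a larger disc containing a classical tangle changes $f^\sharp$ by at most an overall sign.
\end{enumerate}
\end{prop}

\begin{proof}
Throughout, we compare signs term by term, as homology orientations of surfaces, before applying $Z$. They are therefore independent of $E$.

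\smallskip\noindent\textbf{Lifting cobordisms.}
Shade the boundary arcs of the disc alternately. The shading extends over the complement of every smoothing and every cobordism in $\br T$, and orients them. We may thus work with abstract oriented tangles $U$ and cobordisms $G$. Fix a compatibly oriented exterior $E_0$ without classical crossings, and a generator $w_U$ of $L(U\cup E_0)$ for each $U$. Give $G\colon U\to U'$ the homology orientation $\mu_G$ for which $\tau$ sends $w_U$ to $w_{U'}$. Then $\mu_{G'G}=\mu_{G'}\mu_G$. So for every $E$ we have a functor $Z_E$ with $Z_E(U)=C(U\cup E)$.

Each of Bar-Natan's relations is the composite of a fixed cobordism with $\id_U\sqcup\sum_ia_iN_i$. Here the $N_i$ are oriented cobordisms from $\emptyset$ to $S$, and $S$ is empty or consists of four circles. Our rule orients the homology of the $N_i$ so that $\tau(N_i)(1)$ is the same generator of $L(S)$ for all $i$. The TQFT $\mathcal B$ satisfies the relations \cite{BN,Kho}, so by \eqref{eq:factor} the functor $Z_E$ does too.

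\smallskip\noindent\textbf{Lifting chain maps.}
Write $d=d_T+d_E$. Deleting the letters of $T$ and chosen generators of its $\Gamma_c$ identifies $C(T\cup E)$ with $Z_E\br T$ as a module. Both $d_T$ and Bar-Natan's differential become cubes of homology oriented saddles with anticommuting faces. Their ratio is a $\{\pm1\}$-valued cocycle on the cube, and hence a coboundary. Correcting by a sign on each state gives an identification $\xi_T$ that matches the two differentials. It is unique up to an overall sign. Put
\[
\hat f=\xi_{T'}^{-1}\,Z_E(f)\,\xi_T,\qquad f^\sharp=\hat fJ^{|f|},
\]
where $|f|$ is the parity of $\hat f$, and $J$ is $(-1)^{|u|}$ on the state $u$ of $T$.

The operator $\hat f$ commutes with $d_T$, and it commutes with $d_E$ up to $(-1)^{|f|}$. Since $J$ anticommutes with $d_T$ and commutes with $d_E$, the operator $f^\sharp$ is a chain map. Homogeneity gives $J\hat fJ=\pm\hat f$, which yields the composition rule. Suppose that $f=dh+hd$ with $h$ homogeneous. Then $f^\sharp=d\hat h+\hat hd$ if $|f|$ is even, and $f^\sharp=d(\hat hJ)-(\hat hJ)d$ if $|f|$ is odd. This proves (1).

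\smallskip\noindent\textbf{Independence of the choices.}
We claim that any change of the choices multiplies $\mu_G$ by a sign of the form
\[
\zeta^{\nu(G)}a(U')a(U)^{-1},
\]
where $\zeta$ and the $a(U)$ are fourth roots of unity. For a change of the $w_U$ this holds with $\zeta=1$. Any two choices of $E_0$ are related by oriented handles in the exterior. If we carry the $w_U$ across such a handle by $\tau$, Lemma~\ref{lem:signs} gives the claim with $\zeta=-1$. For a reversal of the shading, \eqref{eq:reverse} gives it with $\zeta=\sqrt{-1}$ and $a(U)=\zeta^{|\pi_0(U\cup E_0)|}$.

Under such a change, $\xi_T$ is multiplied on the state $u$ by a constant times $a(T_u)\zeta^{|u|}$. Each term of $\hat f$ is then multiplied by a constant times $\zeta^{\nu(G)+|u|-|u'|}$. By homogeneity this is one overall sign.

\smallskip\noindent\textbf{Enlarging the disc.}
Let $W$ be the diagram between the two discs. Order its crossings first, so that the extension $f_W$ equals $f$ on every state $v$ of $W$. For fixed $v$, the choices made in the large disc restrict to choices for the small one, with exterior $W_v\cup E_0$. On this face of the cube, $\xi_{T\cup W}$ restricts to $\pm\xi_TJ^{n(W)+|v|}$, and likewise for $T'$. Hence $f_W^\sharp=\varepsilon_vf^\sharp$ on this face, for some sign $\varepsilon_v$. Both operators commute with the saddles of $W$ up to $(-1)^{|f|}$, term by term. So $\varepsilon_v$ is the same at adjacent states, which proves (2).
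\end{proof}

For a birth, saddle or death, $f^\sharp$ is the handle map of Section~\ref{sec:complex} up to sign. This is clear in a disc without crossings, and follows in general from (2).

\subsection{Fixing the Signs}

Let $T$ and $T'$ be the two sides of a Reidemeister move, so that $|T\cup E|$ and $|T'\cup E|$ are identified. Call a local chain map $\rho$ \emph{normalized} if $P\rho(z)=P(z)$ for every exterior $E$ and every Lee generator $z$. The content of the next proposition is that a single sign works for all exteriors and all orientations.

\begin{prop}\label{prop:normal}
If $f$ is the equivalence of a Reidemeister move, then $f^\sharp$ is even, and exactly one of $\pm f^\sharp$ is normalized.
\end{prop}

\begin{proof}
We must show that $Pf^\sharp(z)=\varepsilon P(z)$ for a constant sign $\varepsilon$. By Proposition~\ref{prop:transfer}(1) it is enough to treat one direction of each move. Since $f^\sharp$ commutes with $P_c$ for $c$ in $E$, we may assume that $E$ has no classical crossings. The parities can be read from the formulas below.

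\smallskip\noindent\textbf{The first move.}
Let $c$ be the crossing and $k$ the small circle. The switch in $P_c$ merges $k$ into the strand. It sends $k\wedge w$ to $w$ if $p\in k$, and to $-w$ if $q\in k$. One end of the loop is over and the other is under, so reversing the strand exchanges these two cases.

For a positive kink, the map that removes it is the death of $k$ on the $A$-smoothing. So $f^\sharp$ is $\iota_c$ followed by a death with a fixed core. On a Lee generator it contributes $H^{-1}$, as $P_c$ does, and a sign that also changes when the strand is reversed.

For a negative kink, the map that creates it is the birth of $k$ in the $B$-smoothing. So $f^\sharp(v)=c\wedge\beta(v)\otimes\gamma$ for a fixed $\gamma$. The ratio of $\gamma$ to $\gamma_c^{\mathrm{in}}$ changes when the strand is reversed. In both cases two sign changes cancel, and $\varepsilon$ is constant.

\smallskip\noindent\textbf{The second move.}
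Draw two vertical strands, and push the left one over the right one. This creates a lower crossing $c_1$, whose $A$-smoothing is vertical, and an upper crossing $c_2$, whose $A$-smoothing is horizontal. The state $\{c_2\}$ is the original tangle, and the state $\{c_1\}$ contains a small circle $k$. Let $\gamma_1\in\Gamma_{c_1}$ put the left arc first, and let $\gamma_2\in\Gamma_{c_2}$ put the lower arc first. Let $\gamma=(p,q)$ be the flat band between the original strands, with $p$ on the left.

Bar-Natan's map has two terms, the identity and a saddle followed by a birth. Since $\sigma_{\gamma_2}\beta=\id$, the condition $d_Tf^\sharp=0$ determines their relative sign. So up to an overall sign,
\[
f^\sharp(v)=c_1\wedge c_2\wedge\bigl(v\otimes\gamma_2-\beta\sigma_\gamma(v)\otimes\gamma_1\bigr).
\]
Let $(p_i,q_i)$ be the feet used in $P_{c_i}$, and put $\tau_i=\tau_{p_iq_i}$. For every orientation one crossing is positive and the other is negative. After the factor $\gamma^{\mathrm{in}}$ is deleted, $P_{c_1}P_{c_2}$ sends $c_1\wedge c_2\wedge y$ to $H^{-1}\sigma_{p_1q_1}\sigma_{p_2q_2}y$. Exactly one term of $f^\sharp$ contributes, with the following signs.
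\[
\begin{array}{cc|c|ccc}
\text{overstrand}&\text{understrand}&\text{state}&\text{term of }f^\sharp&\gamma_i/\gamma^{\mathrm{in}}&\text{switches}\\ \hline
\text{up}&\text{up}&\{c_2\}&+&+&-\\
\text{down}&\text{down}&\{c_2\}&+&-&+\\
\text{up}&\text{down}&\{c_1\}&-&+&+\\
\text{down}&\text{up}&\{c_1\}&-&-&-
\end{array}
\]
The last column comes from \eqref{eq:involution}. In the first two rows it is $\tau_1\tau_2$. After $\tau_2$, the pair $(p_1,q_1)$ slides to $(q_2,p_2)$ in the first row and to $(p_2,q_2)$ in the second.

In the last two rows it is the composite of $\tau_{pq}$, the birth, $\tau_2$ and $\tau_1$. The circle $k$ contains $p_2$ in the third row and $q_2$ in the fourth, so $\tau_2$ cancels the birth with sign $+$ and $-$ respectively. In both rows $(p_1,q_1)$ then slides to $(p,q)$, so $\tau_1\tau_{pq}=\id$.

In every row exactly one switch is a split, and its factor $H$ cancels $H^{-1}$. The product of the three signs is always $-1$.

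\smallskip\noindent\textbf{The third move.}
A strand moves across a crossing $c$. Let $T_A,T_B,T'_A,T'_B$ be the tangles obtained by smoothing $c$. For one smoothing the two tangles are planar isotopic, and for the other they differ by two second Reidemeister moves. Bar-Natan's equivalence is triangular with respect to the two smoothings of $c$. Up to sign, its diagonal blocks are the planar isotopy and the composite of those two moves.

Restrict to these two faces, as in the last step of the proof of Proposition~\ref{prop:transfer}. By the previous case, the diagonal blocks of $f^\sharp$ are $\varepsilon_A\rho_A$ and $\varepsilon_B\rho_B$, where $\rho_A,\rho_B$ are normalized and the signs are independent of $E$. We use the same $\gamma\in\Gamma_c$ on both sides of the move. Since $f^\sharp$ is a chain map,
\[
\varepsilon_A\,\sigma_\gamma\rho_A\simeq\varepsilon_B\,\rho_B\sigma_\gamma.
\]
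Applying $P$ gives $\varepsilon_A\sigma_\gamma=\varepsilon_B\sigma_\gamma$ on $Z(|T_A\cup E|)$. Choose $E$ so that this saddle is orientable. Then $\sigma_\gamma\ne0$, and so $\varepsilon_A=\varepsilon_B=:\varepsilon$.

Now let $E$ be arbitrary and let $z$ be a Lee generator. It lies in the block $A$ or $B$ according to the sign of $c$, and it is a Lee generator of that block. A local operator preserves the orientations of the endpoints. So the only Lee generator occurring in $f^\sharp(z)$ is the one with the same orientation, and it lies in the same block. Apply the factors of $P$ other than $P_c$ first. Since $\rho_A$ and $\rho_B$ are normalized, and the remaining factor $P_c$ is the same on both sides, we get $Pf^\sharp(z)=\varepsilon P(z)$.
\end{proof}

\begin{defn}
The \emph{Reidemeister map} of a move is the normalized one of $\pm f^\sharp$.
\end{defn}

By (B1) and Proposition~\ref{prop:transfer}, this is a homotopy equivalence whose homotopy class involves no choices. By \eqref{eq:degree} and the formulas above, it has bidegree $(0,0)$. Virtual Reidemeister moves do not change $C(D)$ at all. Setting $H=0$ or $H=2$ thus recovers the invariance theorems of \cite{BKM}.

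\section{Functoriality for Virtual Cobordisms}\label{sec:functor}

Represent virtual links by diagrams $D_0,D_1$ on closed oriented surfaces $\Sigma_0,\Sigma_1$, as in \cite{CKS}. A \emph{virtual cobordism} consists of a compact oriented $3$-manifold $M$ with $\partial M=\Sigma_1\sqcup-\Sigma_0$, and a compact smooth properly embedded surface $F\subset M\times\BR$ bounded by the two links. We write $\pi$ for the projection to $M$. A classical cobordism in $\BR^3\times[0,1]$ is an example, with $M=S^2\times[0,1]$.

Choose a Morse function $t\colon M\to[0,1]$ with $t^{-1}(i)=\Sigma_i$. In general position its critical points miss $\pi(F)$, and its levels cut $F$ into a \emph{movie}. This is a finite sequence of Reidemeister moves, births, saddles and deaths, each taking place in a disc. Passing a critical point of $t$ changes the level surface away from the diagram, and does not affect the complex.

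Frame each boundary component by its blackboard framing, corrected by its own self-writhe. Let $e(F)$ be the normal Euler number relative to these framings. For classical knots this is the usual number. The blackboard push-off shows, as in \cite[Section~3]{LS}, that $-e(F)$ is the total change of $\sw$ over the saddles of a movie.

\begin{defn}
Orient the cores of the handles in a movie of $F$, and let $\mu$ be the resulting homology orientation. Define $C(F,\mu)$ to be the composite of the handle maps and Reidemeister maps of the movie, and put $C(F,-\mu)=-C(F,\mu)$.
\end{defn}

\begin{thm}\label{thm:functor}
The map $C(F,\mu)\colon C(D_0)\to C(D_1)$ is a chain map of parity $\chi(F)$ and bidegree $(-\frac12e(F),\chi(F)-\frac32e(F))$. It has the following properties.
\begin{enumerate}
\item Its homotopy class depends only on the isotopy class of $(F,\mu)$ relative to the boundary. It is unchanged if $M$ is altered outside a neighborhood of $\pi(F)$.
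\item $C(F'F,\mu'\mu)\simeq C(F',\mu')\,C(F,\mu)$, and a product cobordism with $\mu=+$ induces the identity.
\item After inverting $H$, we have $P\,C(F,\mu)=Z(F,\mu)\,P$ on homology.
\end{enumerate}
\end{thm}

\begin{proof}
Handle maps are odd and Reidemeister maps are even, which gives the parity. The bidegree follows from \eqref{eq:degree}. Statement (3) holds for each movie, since handles commute with $P$ and the Reidemeister maps are normalized. Statement (2) follows from (1) by concatenating movies. The second part of (1) follows from the first, because the movie depends only on $t$ near $\pi(F)$. By (H1) the choice of core orientations does not matter. It remains to compare two movies.

Join them by a generic path $(F_\lambda,t_\lambda)$. In $M\times[0,1]$ the critical points of the $t_\lambda$ form a $1$-manifold. The projections $\pi(F_\lambda)$ sweep out a $3$-dimensional set, whose singular part has dimension at most $2$. So a critical point of $t_\lambda$ meets $\pi(F_\lambda)$ for only finitely many $\lambda$. When it does, it crosses an embedded sheet at a nondegenerate critical point of $t_\lambda\pi|_{F_\lambda}$. This changes neither the abstract diagrams nor the handles of $F$, so it does not change the map.

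For all other $\lambda$, the function $t_\lambda$ is a submersion near $\pi(F_\lambda)$, so $(M,t_\lambda)$ is locally $\BR^3$ with its height function. The movie move theorem \cite{CS,CRS} classifies the codimension one singularities of a surface projected to $\BR^3$ and then to $\BR$. This classification is local, so it applies here. It says that the movie changes only by isotopy of the diagrams, by exchanging two events in disjoint discs, and by the fifteen movie moves in a disc.

Isotopy has no effect. When two distant events are exchanged, \eqref{eq:far} shows that the composite changes sign exactly when both are handles. By (H2), this is exactly when $\mu$ changes sign.

Finally, consider a movie move from a tangle $T$ to a tangle $T'$. Its two sides describe isotopic surfaces $G$, which are disjoint unions of discs. Give them corresponding homology orientations, and let $\Phi$ and $\Phi'$ be the resulting local operators. By (B2) and Proposition~\ref{prop:transfer}, there is a sign $\varepsilon$ with $\Phi\simeq\varepsilon\Phi'$ for \emph{every} exterior $E$. To find $\varepsilon$, orient $G$, and let $E$ consist of arcs without classical crossings that join outgoing endpoints to incoming ones. Then $G\cup(E\times[0,1])$ is orientable and has no closed components. By (3) and Proposition~\ref{prop:tqft}, the operators $\Phi$ and $\Phi'$ induce the same nonzero map of free $R[H^{-1}]$-modules on homology. Hence $\varepsilon=1$.
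\end{proof}

For a classical cobordism, apply Proposition~\ref{prop:transfer} to a disc containing the whole movie. It shows that in each homological degree $C(F,\mu)$ agrees up to sign with the map of \cite{BN,LS}. For oriented cobordisms the homology orientation can be absorbed.

\begin{cor}
The homology of $C(D)\otimes L(|D|)$, with coefficients in any $R$-module, is functorial without sign ambiguity for oriented virtual links and oriented virtual cobordisms.
\end{cor}

\begin{proof}
The map $C(F,\mu)\otimes\tau(F,\omega,\mu)$ does not depend on $\mu$, and both factors respect isotopy and composition.
\end{proof}

\section{Symmetries of Nonorientable Surfaces}\label{sec:symm}

\subsection{A Determinant Obstruction}

Let $F\subset B^4$ be a smooth properly embedded compact surface. After removing a small half-ball around a point of $S^3\setminus\partial F$, we may regard $F$ as a classical cobordism from $\partial F$ to the empty link.

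\begin{thm}\label{thm:det}
Suppose that $2C(F,\mu)$ is not null-homotopic. Every diffeomorphism of $(B^4,F)$ that is the identity on $S^3$ acts on $H_*(F,\partial F;\BR)$ with determinant $+1$.
\end{thm}

\begin{proof}
Let $\Psi$ be the diffeomorphism, let $\varphi=\Psi|_F$, and let $j$ be the inclusion of $F$. We use a standard collar argument. Relative to $S^3$, the map $\Psi$ is isotopic to some $\Psi'$ that is the identity on a collar. Pushing away from a point of $B^4\setminus F$ gives an isotopy from $j$ to an embedding $j'$ into that collar. So there are isotopies of embeddings
\[
j\varphi=\Psi j\sim\Psi'j'=j'\sim j
\]
relative to the boundary. They miss the half-ball if it is small enough. Thus $(F,\mu)$ is isotopic to $(F,\varphi_*\mu)$. If the determinant were $-1$, Theorem~\ref{thm:functor} would give $C(F,\mu)\simeq-C(F,\mu)$.
\end{proof}

Let $F$ have nonorientable genus $h\ge2$ and one boundary component. A \emph{crosscap slide} \cite{Lic63} moves one crosscap through another. For a basis $a_1,\dots,a_h$ of $H_1(F;\BZ)$ given by cores of crosscaps, with $[\partial F]=2\sum a_i$, it acts by
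\[
a_1\mapsto-a_1,\qquad a_2\mapsto a_2+2a_1,\qquad a_i\mapsto a_i\quad(i>2).
\]
So it acts trivially on $H_1(F;\BZ/2)$. It has determinant $-1$ on $H_*(F,\partial F;\BR)$, which is the quotient of $H_1(F;\BR)$ by $[\partial F]$.

\subsection{Adequate Diagrams}

Let $D$ be a classical knot diagram with $n$ crossings, $n_-$ of them negative, and with $\ell$ circles in its all-$A$ state. It is \emph{$A$-adequate} if the two $A$-arcs at each crossing lie on different circles of that state.

Define a surface $F_D\subset B^4$ by the following movie. Beside each crossing, attach a flat band between the two edges that leave one of its $A$-arcs. This turns the crossing into a positive kink. Remove the $n$ kinks, and cap off the $\ell$ remaining circles. The result is the all-$A$ state surface pushed into $B^4$. The saddles change $\sw$ from $n-2n_-$ to $n$, so
\begin{equation}\label{eq:state}
b_1(F_D)=n-\ell+1,\qquad e(F_D)=-2n_-.
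\end{equation}

\begin{lem}\label{lem:adequate}
If $D$ is $A$-adequate, then $2C(F_D,\mu)$ is not null-homotopic. If $n_->0$, then $F_D$ is nonorientable and $\pi_1(B^4\setminus F_D)=\BZ/2$.
\end{lem}

\begin{proof}
The first part is a computation of the kind made in \cite{SS,HS}. Set $H=0$ and label every circle of the all-$A$ state by $X$. This gives a cycle, because every edge leaving that state is a merge. Up to sign, each band sends $X$ to $X\otimes X$, and each kink removal and each cap applies $\epsilon(X)=1$. So the cycle is sent to $\pm1\in\BZ$.

If $n_->0$, then $e(F_D)\ne0$, so $F_D$ is nonorientable. Read the movie backwards. The group is generated by one Wirtinger meridian for each of the $\ell$ circles. Each flat band identifies two of these meridians up to inversion. Since $F_D$ is connected, the group is cyclic, and so it equals $H_1(B^4\setminus F_D)=\BZ/2$.
\end{proof}

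\begin{ex}
The standard diagram of the figure-eight knot is $A$-adequate, with $n=4$, $n_-=2$ and $\ell=3$. Its surface $F_D$ is a punctured Klein bottle. By Theorem~\ref{thm:det}, the crosscap slide of $F_D$ extends to no diffeomorphism of $B^4$ fixing $S^3$.
\end{ex}

We will use the following case of \cite[Theorems~B and~E]{COP}. Let $F\subset B^4$ be a locally flat surface of nonorientable genus $h$, with $\pi_1(B^4\setminus F)=\BZ/2$, bounded by a knot $K$ of signature $\sigma(K)$. Suppose that $|\det K|=1$ and $|e(F)-2\sigma(K)|\ne2h$. Then a homeomorphism of $F$ fixing $\partial F$ is induced by a topological ambient isotopy relative to $S^3$ if and only if it preserves the Guillou--Marin form $H_1(F;\BZ/2)\to\BZ/4$.

\begin{thm}\label{thm:exotic}
For every $r\ge1$ there is a smooth surface $F_r\subset B^4$ of nonorientable genus $12r$, bounded by a knot of determinant one and with $\pi_1(B^4\setminus F_r)=\BZ/2$, such that every crosscap slide of $F_r$ extends to a homeomorphism of $B^4$ fixing $S^3$, but to no diffeomorphism of $B^4$ fixing $S^3$.
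\end{thm}

\begin{proof}
Take the connected sum of $r$ standard figure-eight diagrams. It is $A$-adequate, with $4r$ crossings, writhe zero, and $2r+1$ circles in its all-$A$ state. Its blackboard $2$-parallel is $A$-adequate \cite[Chapter~5]{Lic97}, with $16r$ crossings and $4r+2$ circles. Insert a two-crossing clasp between a pair of parallel edges. Choose its handedness so that its $A$-smoothing restores the two edges and leaves a small circle between them. The resulting diagram $D_r$ is $A$-adequate, with $n=16r+2$ and $\ell=4r+3$.

Since the writhe was zero, $D_r$ represents an untwisted Whitehead double. This knot has Alexander polynomial $1$, and hence determinant $1$ and signature $0$. The parallel strands run in opposite directions, so each original crossing gives two positive and two negative crossings. The clasp crossings are positive, because their $A$-smoothing is the oriented one. Thus $n_-=8r$.

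Put $F_r=F_{D_r}$. By \eqref{eq:state} and Lemma~\ref{lem:adequate}, it has nonorientable genus $h=12r$, group $\BZ/2$, and $|e(F_r)|=16r<2h$. A crosscap slide acts trivially on $H_1(F_r;\BZ/2)$, so it preserves the Guillou--Marin form and extends to a homeomorphism by \cite{COP}. It has determinant $-1$, so by Lemma~\ref{lem:adequate} and Theorem~\ref{thm:det} it extends to no diffeomorphism.
\end{proof}

\section{Future Aims}

We close with three problems that are not settled here.

\begin{enumerate}
\item For classical links, Theorem~\ref{thm:functor} concerns cobordisms in $\BR^3\times[0,1]$, which is enough for surfaces in $B^4$. Extending it to $S^3\times[0,1]$ requires the additional move that sweeps a strand through infinity.

\item The mixed invariant of \cite{LS} is defined up to sign, and the enhanced maps of \cite{Nahm} are defined over $\BZ/2$. Signed versions of either might extend Theorem~\ref{thm:det} to surfaces whose ordinary map vanishes.

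\item The topological extension theorem of \cite{COP} also covers surfaces to which a tube has been added. We do not know whether a crosscap slide of $F_r$ extends smoothly after one such stabilization.
\end{enumerate}

\end{document}
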